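\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}[section]
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathfrak R}
\newcommand{\loc}{\mathrm{loc}}
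\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }

\begin{document}

\title[Injectivity theorems with arbitrary singular metrics]
{Injectivity theorems with arbitrary singular metrics\\ on snc and log-canonical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 14B05 (secondary)}

\begin{abstract}
Let $(Y,D)$ be a simple-normal-crossing pair, not necessarily embedded in a manifold, which is proper over an analytic space and has locally K\"ahler components. We prove the injectivity theorem for the higher direct images of $K_Y(D)\otimes F$ when $F$ carries a semi-positive metric with arbitrary singularities. The multiplier ideal sheaf has to be replaced by an adjoint ideal sheaf, which we show to be coherent. We prove the theorem also for iterated direct images. As an application, Fujino's conjecture holds for singular log-canonical pairs, in both the absolute and the relative setting. The main tools are parallel holomorphic forms on the strata and a residue formula valid for all plurisubharmonic weights.
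\end{abstract}

\maketitle

\section{Introduction}

This paper proves injectivity theorems for log-canonical (lc) pairs twisted by line bundles whose semi-positive metrics have arbitrary singularities. The starting point is the work of Chan, Choi and Matsumura \cite{CCM2}. It treats simple-normal-crossing (snc) pairs embedded in a manifold, and metrics which are smooth or have analytic singularities along a divisor in snc position with the pair. We remove both the condition on the singularities and the embedding (Theorem \ref{thm:A}). We then pass from snc pairs to their direct images (Theorem \ref{thm:B}), and so reach singular lc spaces (Corollary \ref{cor:lc}).

We write $\ddc:=\sqrt{-1}\,\partial\dbar$. Let $(Y,D)$ be an snc pair and $\vp$ a quasi-plurisubharmonic (quasi-psh) potential of a metric $e^{-\vp}$ on a line bundle over $Y$ (see Section \ref{sec:notation}). For a stratum $S$, let $z_S$ be a local equation on $S$ of the union of the smaller strata in $S$. The \emph{adjoint ideal sheaf} $\J(\vp)\subset\OO_Y$ consists of the germs $h$ such that, for all small $\eps>0$,
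\begin{equation}\label{eq:defJ}
 |h|^2e^{-(1+2\eps)\vp}|z_S|^{-2+2\eps}\ \text{ is locally integrable on every stratum }S .
\end{equation}
If $\vp|_S\equiv-\infty$, the condition on $S$ means $h|_S=0$. This sheaf is coherent (Theorem \ref{thm:adj}). It is $\OO_Y$ when $\vp$ is locally bounded. It is the multiplier ideal sheaf $\I(\vp)$ when $Y$ is smooth and $D=0$, and it is $\I(\vp)\cdot\OO_Y$ for the potentials allowed in \cite{CCM2}.

\begin{mainthm}[Injectivity on snc pairs]\label{thm:A}
Let $(Y,D)$ be an snc pair and $\pi\colon Y\to\Delta$ a proper morphism to an analytic space which is locally K\"ahler on each irreducible component of $Y$. Let $F$ and $M$ be line bundles on $Y$ with quasi-psh potentials $\vp_F$ and $\vp_M$, and let $s\in H^0(Y,M)$. Assume the following.
\begin{enumerate}
\item[(a)] On each component on which $\vp_F\not\equiv-\infty$, we have $\ddc\vp_F\ge0$ and $\ddc\vp_M\le C\,\ddc\vp_F$ for some $C>0$.
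\item[(b)] Locally $\log|s|^2\le\vp_M+O(1)$, and $s$ does not vanish identically on any stratum on which $\vp_F\not\equiv-\infty$.
\end{enumerate}
Set
\[
 \G:=K_Y(D)\otimes F\otimes\J(\vp_F),\qquad
 \G^M:=K_Y(D)\otimes F\otimes M\otimes\J(\vp_F+\vp_M).
\]
Then $\otimes s\colon R^q\pi_*\G\to R^q\pi_*\G^M$ is injective for every $q\ge0$.
\end{mainthm}

\begin{mainthm}[Injectivity for iterated direct images]\label{thm:B}
Let $(Y,D)$, $F$, $M$ and $s$ satisfy \textup{(a)} and \textup{(b)}. Let $f\colon Y\to X$ and $\pi\colon X\to\Delta$ be proper morphisms, with $X$ reduced. Assume that $\pi$ is locally K\"ahler, and that $\pi\circ f$ is locally K\"ahler on each component of $Y$. Then
\[
 \otimes s\colon R^p\pi_*\big(R^qf_*\G\big)\longrightarrow R^p\pi_*\big(R^qf_*\G^M\big)
\]
is injective for all $p,q\ge0$.
\end{mainthm}

The case $q=0$, applied to a log resolution, gives Fujino's conjecture without any smoothness assumption on the pair. We count the components of $X$ among the lc centers.

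\begin{maincor}[Injectivity on lc pairs]\label{cor:lc}
Let $(X,B)$ be an lc pair, with $X$ a normal analytic space and $B$ an effective $\mathbb Q$-divisor, and let $\pi\colon X\to\Delta$ be proper and locally K\"ahler. Let $L$ and $M$ be line bundles on $X$. Suppose that $L-(K_X+B)$ has a locally bounded psh potential $\vp$, and that $M$ has a locally bounded quasi-psh potential $\vp_M$ with $C\vp-\vp_M$ psh for some $C>0$. If the zero locus of $s\in H^0(X,M)$ contains no lc center of $(X,B)$, then $\otimes s\colon R^p\pi_*L\to R^p\pi_*(L\otimes M)$ is injective for every $p\ge0$.
\end{maincor}

The proofs also give an analogue of a basic fact of mixed Hodge theory. Let $W_\sigma\subset\G$ consist of the sections whose residues vanish on all strata of codimension greater than $\sigma$.

\begin{mainthm}[Degeneration of the weight spectral sequence]\label{thm:C}
In the setting of Theorem \ref{thm:A}, the spectral sequence of the filtration $W$ converging to $R^\bullet\pi_*\G$ degenerates at $E_2$. Locally on $\Delta$, the sheaf $\Gr^W_\sigma R^q\pi_*\G$ is isomorphic to a direct summand of $\bigoplus_SR^q\pi_*(K_S\otimes F\otimes\I_S(\vp_F))$, where $S$ runs over the strata of codimension $\sigma$.
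\end{mainthm}

Two natural variants of Theorem \ref{thm:A} are false. One cannot keep $\I(\vp_F)$ in place of $\J(\vp_F)$, even for analytic singularities (Example \ref{ex:ideal}). Also, Ambro's theorem \cite{Amb14} allows poles of any order to be added along $D$ when the twist is semi-ample, and this does not extend to semi-positive twists in the relative setting (Example \ref{ex:ambro}).

\begin{maindef}[cf.~\cite{Tak}]
A morphism $\pi\colon X\to\Delta$ is \emph{locally K\"ahler} if each point of $\Delta$ has a neighborhood whose preimage carries a K\"ahler form. On a singular space, such a form is given in local embeddings by $\ddc$ of smooth strictly psh functions.
\end{maindef}

We recall the earlier results. Koll\'ar's theorem \cite{Kol} concerns semi-ample line bundles. Its extensions to snc pairs by mixed Hodge theory are due to Ambro and Fujino \cite{Amb03,Amb14,Fuj11}; see \cite{FF} for analytic snc pairs. For $Y$ smooth and $D=0$, Enoki \cite{Eno} and Takegoshi \cite{Tak} treated semi-positive line bundles, and Matsumura \cite{Mat22} allowed arbitrary singular metrics (see also \cite{FM}). Fujino asked for the semi-positive version with $D\ne0$ in \cite[Problem 1.8]{Fuj13} and \cite[Conj.~2.21]{Fuj17}. After the plt case \cite{Mat19,CC}, it was proved for compact manifolds by Cao--P\u aun \cite{CP} and by Chan--Choi--Matsumura \cite{CCM1}, and in the relative setting in \cite{CCM2}. Theorem \ref{thm:A} contains the injectivity theorems of both \cite{Mat22} and \cite{CCM2}.

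Analytic adjoint ideal sheaves were introduced by Guenancia \cite{Gue}. Guan and Li \cite{GL} showed that they need not be coherent for general weights; see \cite{Li} for modified versions. The filtration by lc centers and its residue exact sequences are due to Chan \cite{Cha21}. They are used in \cite{CCM2} and in the recent \cite{Cha26} for weights with analytic singularities. The sheaf \eqref{eq:defJ} is designed to keep these sequences exact for all weights.

\subsection*{Outline of the proof}
We take the following plan from \cite{CCM1,CCM2}: filter $\G$ by the strata, remove from a class its component in the image of the connecting morphism $\delta$, and use an adjoint $\RR$ of $\delta$ to show that the remainder vanishes. In those papers $\RR$ is the harmonic residue. It is computed from harmonic forms whose singularities are known explicitly and are independent of the variables defining $D$. No such description is available here.

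We work instead with the parallel holomorphic forms of \cite{DPS,Wu}, for which $\RR$ is a signed sum of restrictions. Such a form $v$ defines a closed positive current, and this current bounds $v$ on thin shells around a smaller stratum. A telescoping use of the Ohsawa--Takegoshi theorem bounds sections of $\J(\vp)$ on the same shells, with a gain in the exponent of $e^{-\vp}$. The two bounds give the residue formula (Proposition \ref{prop:res}).

The operators $\delta$ and $\RR$ are linear over the base, so the orthogonal decomposition they define is a splitting of coherent sheaves (Lemma \ref{lem:split}). This yields Theorem \ref{thm:A}. It also shows that all the connecting morphisms split, which allows us to repeat the argument along the Leray filtration and prove Theorem \ref{thm:B}.

Section \ref{sec:prelim} collects known results. Section \ref{sec:parallel} treats parallel forms, Section \ref{sec:residue} treats adjoint ideals and residues, and Section \ref{sec:proofs} contains the main proofs and the examples.

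\section{Preliminary results}\label{sec:prelim}

\subsection{Notation, conventions and assumptions}\label{sec:notation}
An \emph{snc pair} $(Y,D)$ of dimension $n$ is locally isomorphic to
\[
 Y=\{z_1\cdots z_l=0\}\subset\C^{n+1},\qquad D=Y\cap\{z_{l+1}\cdots z_m=0\},
\]
and the irreducible components of $Y$ and $D$ are smooth. We allow $l=1$ and $D=0$. The dualizing sheaf $K_Y$ is invertible.

\begin{itemize}
\item The \emph{strata} are the components of $Y$ and $D$ and the connected components of their intersections. The set of strata of dimension $n-\sigma$ is $\Sigma_\sigma$. The smaller strata in a stratum $S$ form an snc divisor $D_S=\{z_S=0\}$ on $S$.

\item The map $\Res_S\colon K_Y(D)\to K_S(D_S)$ is the restriction to a chosen component containing $S$, followed by Poincar\'e residues in a chosen order. Other choices change only its sign. For $S'\subset S$ of codimension one we have $\Res_{S'}=\sgn(S':S)\Res_{S'|S}\circ\Res_S$, with $\sgn(S':S)=\pm1$.

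\item A \emph{quasi-psh potential} on a line bundle $L$ is a collection of local functions on $Y$ which transform like $\log|s|^2$ for a section $s$, and which on each component are quasi-psh or identically $-\infty$. A stratum is \emph{polar} if $\vp|_S\equiv-\infty$. The multiplier ideal sheaf of $\vp|_S$ is $\I_S(\vp)$, which is $0$ if $S$ is polar. In local arguments we add a smooth function to make $\vp$ psh and negative.

\item In Sections \ref{sec:prelim}--\ref{sec:residue}, $g\colon Y\to\Delta$ is proper and locally K\"ahler on each component. Our statements are local on $\Delta$ and unaffected by closed embeddings of $\Delta$. So we take $\Delta$ to be a ball in $\C^N$ with coordinates $t_1,\dots,t_N$, and assume that all data extend over a neighborhood of $\overline\Delta$. We write $S_U:=S\cap g^{-1}(U)$, and we identify functions on $\Delta$ with their pull-backs.

\item Each stratum is given a K\"ahler form $\omega$. The forms on different strata need not be related.
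\end{itemize}

Under (a) and (b), on a non-polar component we have $C\vp_F=\vp_M+\vp'$ with $\vp'$ psh. This holds everywhere, since both sides are quasi-psh and agree almost everywhere. Consequently
\begin{equation}\label{eq:compare}
 \vp_M\ge C\vp_F-O(1)\quad\text{locally},
\end{equation}
the potentials $\vp_F$ and $\vp_F+\vp_M$ have the same polar strata, and (a) holds on every non-polar stratum.

\subsection{Results from $L^2$ theory}
Let $S$ be a non-polar stratum of dimension $d$ and $U\Subset\Delta$ a ball. We use the following known facts.

\begin{enumerate}
\item[(K1)] The sheaf $\I_S(\vp)$ is coherent. On a relatively compact set it equals $\I_S(a\vp)$ for some $a>1$ \cite{GZ}.

\item[(K2)] Let $\mathbb D$ be the unit disc, $\Omega$ a polydisc, $\phi$ a psh function on $\mathbb D\times\Omega$, and $0<\eps<1$. A holomorphic function $h$ on $\{0\}\times\Omega$ has a holomorphic extension $\tilde h$ with $\int|\tilde h|^2e^{-\phi}|z_1|^{-2+2\eps}\le C_\eps\int_{\{0\}\times\Omega}|h|^2e^{-\phi}$. The constant depends only on $\eps$ \cite{OT,Ber}.

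\item[(K3)] On a pseudoconvex domain, let $\phi$ be psh and let $\psi$ be smooth and strictly psh. A $\dbar$-closed $(0,1)$-form $\beta$ equals $\dbar u$ with $\int|u|^2e^{-\phi-\psi}\le\int|\beta|^2_{\ddc\psi}e^{-\phi-\psi}$, if the right-hand side is finite \cite[VIII.6]{Dem}.

\item[(K4)] Quasi-psh functions lie in $W^{1,3/2}_\loc$ and in $L^r_\loc$ for all $r<\infty$ \cite[Thm.~4.1.8]{Hor}. Let $Z\subset S$ be a nowhere dense analytic set. A positive current with $L^1_\loc$ coefficients which is closed off $Z$ is closed (Skoda--El Mir, \cite[III.2]{Dem}). A $\dbar$-equation between $L^2_\loc$ forms which holds off $Z$ holds on $S$ \cite[Lemme 6.9]{Dem82}. There is a \emph{pole function} for $Z$, that is, a function $\psi$ which is smooth off $Z$, tends to $-\infty$ along $Z$, and satisfies $\ddc\psi\ge-A\omega$ for a constant $A$ \cite[\S1]{Dem82}.

\item[(K5)] If $\vp$ is psh, there are quasi-psh potentials $\vp_j\searrow\vp$ on $S_U$, smooth off nowhere dense analytic sets $Z_j$, with $\I_S(\vp_j)=\I_S(\vp)$ and $\ddc\vp_j\ge-\eps_j\omega$, where $\eps_j\to0$. The set $S_U\setminus Z_j$ has a complete K\"ahler form $\omega_j$ with a bounded potential near each point of $S_U$ (\cite{DPS}, \cite[\S\S2--3]{Mat22}).

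\item[(K6)] Consider the metrics $(\vp,\omega)$ with $\vp$ quasi-psh, or $(\vp_j,\omega+\nu\omega_j)$ with $\nu>0$. The $L$-valued $(d,\bullet)$-forms $u$ with $u$ and $\dbar u$ square-integrable near each point of $S_U$ form a fine resolution of $K_S\otimes L\otimes\I_S(\vp)$. The exact forms on $S_U$ are closed in the $L^2_\loc$ topology (\cite[\S2]{Mat22}; see also \cite[\S2.2]{CCM2}). We write $\mathcal L^\bullet$ for this resolution in the case $(\vp,\omega)$. The $L^2$ norm of a $(d,k)$-form does not increase when the K\"ahler form increases.

\item[(K7)] For a complete K\"ahler form and a smooth potential with $\ddc\vp\ge-\eps\omega$, an $L^2$ harmonic $(d,k)$-form $u$ satisfies $\|\dbar{*u}\|^2\le k\eps\|u\|^2$ \cite{DPS}. Here $*u$ has type $(d-k,0)$, and $u$ is a constant multiple of $\omega^k\wedge*u$.
\end{enumerate}

\subsection{A \v Cech--Dolbeault map}\label{sec:cech}
Let $\A_Y^{0,k}$ be the sheaf of $(0,k)$-forms on the components of $Y$ which locally come from a smooth form on $\C^{n+1}$. For a coherent sheaf $\mathcal F$, put $\A^k(\mathcal F):=\A_Y^{0,k}\otimes_{\OO_Y}\mathcal F$. Given a Stein cover and a subordinate partition of unity $\{\rho^i\}$, the formula
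\[
 \kappa(c):=\sum\rho^{i_0}\,\dbar\rho^{i_1}\wedge\dots\wedge\dbar\rho^{i_k}\otimes c_{i_0\dots i_k}
\]
defines a chain map from \v Cech cochains to $\A^\bullet(\mathcal F)$. Up to sign, it induces the natural map from $H^k(V,\mathcal F)$ to $H^k(\Gamma(V,\A^\bullet(\mathcal F)))$, which is compatible with restrictions and with morphisms of sheaves. We never need $\A^\bullet(\mathcal F)$ to be exact. On a stratum, we use $\kappa$ to identify \v Cech cohomology with the cohomology of $\mathcal L^\bullet$.

\section{Parallel forms with the Takegoshi property}\label{sec:parallel}

In this section $\vp$ is a quasi-psh potential on $L$, and $S$ is a non-polar stratum of dimension $d$.

\subsection{The current of a parallel form}
For $U\subset\Delta$ open, let $\PP^k_S(U)$ be the space of holomorphic $L$-valued $(d-k,0)$-forms $v$ on $S_U$ such that
\begin{equation}\label{eq:parallel}
 |v|^2e^{-\vp}\in L^1_\loc,\qquad \partial v=\partial\vp\wedge v\ \text{ a.e.},\qquad dt_j\wedge v=0\ \text{ for all }j .
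\end{equation}
The second condition says that $v$ is parallel. The third is the Takegoshi property of \cite{Tak,CCM2} in terms of $v$. It makes $\PP_S^k$ an $\OO_\Delta$-module, and it does not depend on the local embedding of the base. We put $\PP_S^k=0$ if $S$ is polar or $k\notin[0,d]$.

From now on $\chi$ denotes a non-negative function in $C_c^\infty(U)$. For an $L^2_\loc$ form $u$ of type $(d,k)$, set
\begin{gather*}
 (u,v)_\chi:=\sqrt{-1}^{(d-k)^2}\int_S\chi\,u\wedge\bar v\,e^{-\vp},\qquad
 T_v:=\sqrt{-1}^{(d-k)^2}v\wedge\bar v\,e^{-\vp},\\
 \langle v',v\rangle_\chi:=(\omega^k\wedge v',v)_\chi,\qquad \|v\|_\chi^2:=\langle v,v\rangle_\chi .
\end{gather*}
We omit $\chi$ when the weight is $1$. The form $T_v\wedge\omega^k$ is a positive constant times $|v|^2e^{-\vp}\omega^d$. By the Takegoshi property, the forms $\partial\chi\wedge v$, $\dbar\chi\wedge\bar v$ and $\ddc\chi\wedge T_v$ vanish.

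Let $Z$ be the zero set of $\I_S(4\vp)$. Off $Z$ we have $e^{-\vp}\in L^4_\loc$, so (K4) shows that $e^{-\vp}$ and $\vp e^{-\vp}$ lie in $W^{1,1}_\loc$ and obey the chain rule. The second condition in \eqref{eq:parallel} is therefore equivalent to
\begin{equation}\label{eq:closed}
 \dbar(e^{-\vp}\bar v)=0\quad\text{on }S_U\setminus Z .
\end{equation}

\begin{lemma}\label{lem:current}
Let $v\in\PP^k_S(U)$ with $k\ge1$.
\begin{enumerate}
\item[(i)] The currents $T_v$ and $\chi T_v$ are positive and closed.
\item[(ii)] Let $\psi$ be a pole function with $\ddc\psi\ge-A\omega$. Let $\lambda$ be smooth and convex, with $\lambda=0$ near $-\infty$ and $0\le\lambda'\le1$. Then $\chi\,(\ddc\lambda(\psi)+A\omega)\wedge T_v\wedge\omega^{k-1}$ is a positive measure of mass $A\|v\|^2_\chi$. Moreover, with a constant $C_0$ depending only on $d$,
\begin{equation}\label{eq:shell}
 \int_{\{-\tau-1<\psi<-\tau\}}\chi\,|\partial\psi\wedge v|^2e^{-\vp}\,\omega^d\le C_0A\|v\|_\chi^2\quad\text{for all }\tau .
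\end{equation}
\item[(iii)] We have $(\dbar\xi,v)_\chi=0$ for every $\xi\in\mathcal L^{k-1}(S_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:closed}, $T_v$ is closed off $Z$. So it is closed by (K4), and $d\chi\wedge T_v=0$. This is (i).

The function $\lambda(\psi)$ is smooth, and $\chi T_v$ is closed with compact support. This gives the mass in (ii). We also have
\[
 \ddc\lambda(\psi)+A\omega\ge\lambda''(\psi)\sqrt{-1}\,\partial\psi\wedge\dbar\psi .
\]
Choosing $\lambda''\ge1/2$ on $[-\tau-1,-\tau]$ gives \eqref{eq:shell}.

For (iii), note that $(\dbar\xi,v)_\chi=(\dbar(\chi\xi),v)$. So it suffices to show that $(\dbar\xi,v)=0$ when $\xi$ has compact support. If the support avoids $Z$, then $\xi$, $\dbar\xi$ and $e^{-\vp}\bar v$ are all $L^2$ without weight there, and the claim follows from \eqref{eq:closed} by mollifying $\xi$. In general, take a pole function $\psi$ for $Z$ and a smooth function $\vartheta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Apply the first case to $\vartheta(\psi+\tau)\xi$. By \eqref{eq:shell} and the Cauchy--Schwarz inequality, the term containing $\dbar\vartheta$ is at most a constant times the norm of $\xi$ on $\{\psi<-\tau\}$. This tends to $0$ as $\tau\to\infty$.
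\end{proof}

By (iii), the number $(u,v)_\chi$ depends only on the cohomology class of a closed form $u$.

\begin{lemma}\label{lem:restrict}
Let $S'\subset S$ be a stratum of codimension one, given by $z_1=0$ in a relatively compact chart $V$ with coordinates $(z_1,w)$. Let $v\in\PP^k_S(U)$ with $k\ge1$. Then, for small $r$,
\begin{equation}\label{eq:vshell}
 \frac1{r^2}\int_{V\cap\{r/2<|z_1|<r\}}\chi\,|dz_1\wedge v|^2e^{-\vp}\le C\|v\|^2_\chi .
\end{equation}
The pull-back $v|_{S'}$ lies in $\PP^{k-1}_{S'}(U)$, and $\|v|_{S'}\|_\chi\le C\|v\|_\chi$. The constants are independent of $r$, $U$, $v$ and $\chi$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:shell} with $\psi$ the logarithm of the squared norm of a canonical section of $S'$ for a smooth metric. Since $\psi-\log|z_1|^2$ is smooth, we obtain \eqref{eq:vshell}.

Substitute $z_1=r\zeta$. Upper semicontinuity gives $\liminf_{r\to0}e^{-\vp(r\zeta,w)}\ge e^{-\vp(0,w)}$. Fatou's lemma and a finite covering by charts then give the bound for $v|_{S'}$. If $S'$ is polar, they give $v|_{S'}=0$.

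Suppose that $S'$ is not polar. Then
\begin{equation}\label{eq:L1}
 \vp(r\zeta,w)\longrightarrow\vp(0,w)\quad\text{in }L^1_\loc\text{ as }r\to0 .
\end{equation}
Indeed, for $|\zeta|\le R$ the left-hand side is at most $\sup_{|z_1|\le rR}\vp(z_1,w)$, which decreases to $\vp(0,w)$, while its mean over $|\zeta|\le R$ is at least $\vp(0,w)$. Now discard the terms containing $dz_1$ in the equation $\partial v=\partial\vp\wedge v$. What remains involves only derivatives in $w$. By \eqref{eq:L1} it passes to the limit in the sense of distributions, so $v|_{S'}$ is parallel. The Takegoshi property is preserved by pull-back.
\end{proof}

\subsection{Representation of cohomology classes}
The next theorem is due to Demailly--Peternell--Schneider \cite{DPS} and Wu \cite{Wu} for compact $S$, and to Takegoshi \cite{Tak} for smooth $\vp$. Related statements for singular potentials and higher direct images appear in recent work; see \cite{Wat} and the references there. We include a proof, by the method of \cite{DPS,Mat22}, of the form that we need.

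\begin{thm}\label{thm:rep}
If $\vp$ is psh, then $v\mapsto[\omega^k\wedge v]$ is an isomorphism
\[
 \PP^k_S\xrightarrow{\ \cong\ }R^kg_*(K_S\otimes L\otimes\I_S(\vp)) .
\]
In particular, $\PP_S^k$ is coherent, and $\bigoplus_k\PP^k_S[-k]\to g_*\mathcal L^\bullet$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
For $k=0$ the two equations in \eqref{eq:parallel} hold for degree reasons, and the claim is clear. Let $k\ge1$. If $\omega^k\wedge v$ is exact, then $\|v\|_\chi=0$ by Lemma \ref{lem:current}(iii). This proves injectivity.

Take a class defined near the closure of a ball $U$. By (K6), its $L^2$ representatives on $S_U$ form a non-empty closed affine subspace. Let $u$ be the one of least norm.

Let $u_{j,\nu}$ be the harmonic projection of $u$ on $S_U\setminus Z_j$ for $(\vp_j,\omega+\nu\omega_j)$. For these metrics its norm is at most $\|u\|$, and $\|\dbar{*u_{j,\nu}}\|^2\le k\eps_j\|u\|^2$ by (K7). The difference $u-u_{j,\nu}$ is a limit of exact forms, so $u_{j,\nu}$ has the same class as $u$.

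Let $\nu\to0$ along a subsequence for which $u_{j,\nu}$ converges weakly for $(\vp_j,\omega+\nu_0\omega_j)$, for every $\nu_0>0$. The limit $u_j$ has the same class, because closed affine subspaces are weakly closed. By monotone convergence, its norm for $(\vp_j,\omega)$ is at most $\|u\|$. The K\"ahler forms converge smoothly on compact subsets of $S_U\setminus Z_j$, so $\|\dbar{*u_j}\|^2\le k\eps_j\|u\|^2$ on that set. By (K4), this estimate and the equation $\dbar u_j=0$ hold across $Z_j$.

In the same way, a subsequence of $(u_j)$ converges weakly for $(\vp_{j_0},\omega)$, for every $j_0$. The limit $u_\infty$ has the class of $u$ and satisfies $\|u_\infty\|\le\|u\|$ and $\dbar{*u_\infty}=0$. By minimality $u_\infty=u$. Thus $u=\omega^k\wedge v$ with $v$ holomorphic.

Minimality also gives $(\dbar\xi,v)=0$ whenever $\xi$ and $\dbar\xi$ are $L^2$ on $S_U$. Smooth forms $\xi$ with compact support off $Z$ give \eqref{eq:closed}. The choice $\xi=\bar t_j\,dt_j\wedge\omega^{k-1}\wedge v$ gives $\int|dt_j\wedge v|^2e^{-\vp}=0$. Hence $v\in\PP^k_S(U)$.
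\end{proof}

\subsection{Multiplication by $s$}
The following replaces Enoki's observation that $su$ is harmonic when $u$ is.

\begin{prop}\label{prop:mult}
Assume \textup{(a)} and \textup{(b)}. If $v$ satisfies \eqref{eq:parallel} for $(F,\vp_F)$, then $sv$ satisfies \eqref{eq:parallel} for $(F\otimes M,\vp_F+\vp_M)$.
\end{prop}

\begin{proof}
Write $\vp=\vp_F$ and $\Psi:=\log|s|^2-\vp_M$. After scaling $s$ we have $\Psi\le0$, and $\ddc\Psi\ge-C\,\ddc\vp$ by (a). The first and third conditions for $sv$ are clear. The second is equivalent to $\partial\Psi\wedge v=0$ a.e. We may assume $k\ge1$, and we put $T:=T_v\wedge\omega^{k-1}$.

Off $Z$, the current $\partial(\vp T_v)=\partial\vp\wedge T_v$ is a constant multiple of $\partial v\wedge e^{-\vp}\bar v$. This is $\dbar$-closed by \eqref{eq:closed}, since $\partial v$ is holomorphic. Hence $\ddc(\vp T)=0$ off $Z$.

Let $\vartheta\ge0$ be a test function supported in a small chart off $Z$. The mollifications $\Psi_\eps\le0$ and $\vp_\eps$ satisfy
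\[
 e^{\Psi_\eps}\sqrt{-1}\,\partial\Psi_\eps\wedge\dbar\Psi_\eps\le\ddc\big(e^{\Psi_\eps}+C\vp_\eps\big).
\]
Wedge this with $\vartheta T$, integrate by parts, and let $\eps\to0$. We have $T\in L^2_\loc$ off $Z$, so the term with $\vp_\eps$ tends to $C\int\vp\,\ddc\vartheta\wedge T=0$. By Fatou's lemma,
\begin{equation}\label{eq:rigid}
 \int\vartheta\,e^{\Psi}\sqrt{-1}\,\partial\Psi\wedge\dbar\Psi\wedge T\le\int e^\Psi\,\ddc\vartheta\wedge T .
\end{equation}
A partition of unity extends \eqref{eq:rigid} to all test functions $\vartheta\ge0$ on $S_U\setminus Z$.

Let $\psi$ be a pole function for $Z$. Let $\lambda$ be smooth and convex, with $\lambda=0$ on $(-\infty,-3]$ and $\lambda'=1$ on $[-2,\infty)$. The function $\vartheta_\tau:=\lambda(\psi/\tau)-\lambda(\psi/\tau-1)$ takes values in $[0,1]$, vanishes near $Z$, and tends to $1$ off $Z$ as $\tau\to\infty$. By Lemma \ref{lem:current}(ii), the measure $\ddc(\chi\vartheta_\tau)\wedge T=\chi\,\ddc\vartheta_\tau\wedge T$ is a difference of two positive measures of mass $A\|v\|_\chi^2/\tau$. Put $\vartheta=\chi\vartheta_\tau$ in \eqref{eq:rigid} and let $\tau\to\infty$. We get $\int\chi e^\Psi|\partial\Psi\wedge v|^2e^{-\vp}=0$. Since $e^\Psi>0$ a.e., the claim follows.
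\end{proof}

\section{Adjoint ideal sheaves and the residue formula}\label{sec:residue}

\subsection{The residue exact sequence}
For $a>1$ and $0<\eps<1$, let $\J_{a,\eps}\subset\OO_Y$ consist of the germs $h$ such that
\[
 h|_S\in\I_S\big(a\vp+(1-\eps)\log|z_S|^2\big)\quad\text{for every stratum }S.
\]
To produce such germs we need to extend functions from several hyperplanes at once.

\begin{lemma}\label{lem:ext}
Let $\vp$ be psh near $0\in\C^d$. Put $z=z_1\cdots z_m$ and $E_i=\{z_i=0\}$ for $i\le m$. Let $1<a'<a$ and $0<\eps<\min\{1,(a-a')/(2ma')\}$. Suppose that germs $h_i\in\I_{E_i}(a\vp+(1-\eps)\log|z/z_i|^2)$ agree on the pairwise intersections. Then they are the restrictions of one germ $h\in\I(a'\vp+(1-\eps)\log|z|^2)$.
\end{lemma}

\begin{proof}
We work on a small polydisc. By (K2), each $h_i$ has an extension $\tilde h_i$ with
\[
 \int|\tilde h_i|^2e^{-a\vp}|z|^{-2+2\eps}<\infty .
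\]
Take a smooth $\vartheta\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Normalize the functions $\prod_{j\ne i}\vartheta(|z_i/z_j|)$ to a partition of unity $\{\rho_i\}$ on $\{z\ne0\}$. On $\supp\rho_i$ we have $|z_i|\le2\min_j|z_j|\le2|z|^{1/m}$. Each $\dbar\rho_i$ is a combination of the forms $d\bar z_k/\bar z_k$ with bounded coefficients. Set $\tilde h=\sum\rho_i\tilde h_i$, so that
\[
 \dbar\tilde h=\sum_{i,j}\rho_j(\tilde h_i-\tilde h_j)\,\dbar\rho_i .
\]

The difference $\tilde h_i-\tilde h_j$ vanishes on $E_i\cap E_j$. After shrinking the polydisc, it is therefore $O(|z|^{1/m})$ on $V_{ij}:=\supp\rho_i\cap\supp\rho_j$. Thus $\int_{V_{ij}}|\tilde h_i-\tilde h_j|^2|z|^{-2-1/m}<\infty$. H\"older's inequality with $b=a'/a$ gives
\[
 \int_{V_{ij}}|\tilde h_i-\tilde h_j|^2e^{-a'\vp}|z|^{-2-2\nu}<\infty,\qquad 2\nu:=\frac{1-b}m-2b\eps>0 .
\]

Apply (K3) on the complement of $\{z=0\}$, with $\phi=a'\vp+\log|z|^2$ and the bounded weight $\psi=\sum_{k\le m}|z_k|^{2\nu}+\sum_{k>m}|z_k|^2$. We have $|d\bar z_k/\bar z_k|^2_{\ddc\psi}\le\nu^{-2}|z|^{-2\nu}$. So there is $u$ with $\dbar u=\dbar\tilde h$ and $\int|u|^2e^{-a'\vp}|z|^{-2}<\infty$. The function $h=\tilde h-u$ is holomorphic and has the required integrability. In particular it extends across $\{z=0\}$. Near a general point of $E_i$, the function $u=\tilde h_i-h$ is holomorphic and $|u/z_i|^2$ is integrable. Hence $h=h_i$ on $E_i$.
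\end{proof}

\begin{thm}\label{thm:adj}
On each relatively compact open subset of $Y$ there is $a_0>1$ such that $\J_{a,\eps}$ is independent of $(a,\eps)$ in the range $0<\eps<a-1\le a_0-1$. This sheaf is $\J(\vp)$, and it is coherent. Let $W_\sigma\subset K_Y(D)\otimes L\otimes\J(\vp)$ consist of the sections with zero residue on all strata of codimension greater than $\sigma$. Then $W_{-1}=0$, $W_\sigma$ is the whole sheaf for $\sigma\ge n$, and the sequence
\[
 0\to W_{\sigma-1}\to W_\sigma\xrightarrow{\ \Res\ }\Gr_\sigma:=\bigoplus_{S\in\Sigma_\sigma}K_S\otimes L\otimes\I_S(\vp)\to0
\]
is exact.
\end{thm}

\begin{proof}
Filter each $\J_{a,\eps}$ in the same way. If $h$ lies in the $\sigma$-th step and $S\in\Sigma_\sigma$, then $h|_S=z_Sh_S$ with $h_S$ holomorphic. The map $h\mapsto(h_S)_S$ is the residue map, and its kernel is the previous step. We determine its image.

Let $\eps<a-1$. We have $\int_S|h_S|^2e^{-a\vp}|z_S|^{2\eps}<\infty$. Also $\int_S|h_S|^2|z_S|^{-2\eps/(a-1)}<\infty$, since $\eps/(a-1)<1$. H\"older's inequality with weights $1/a$ and $1-1/a$ gives $h_S\in\I_S(\vp)$.

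Conversely, use (K1) to choose $2>a_n>\dots>a_0>1$ with $\I_S(a_n\vp)=\I_S(\vp)$ for all $S$. Let $S\in\Sigma_\sigma$ and $h_S\in\I_S(\vp)$, and let $\eps$ be small. Prescribe the germ $z_Sh_S$ on $S$, and $0$ on all other strata of dimension at most $\dim S$. These germs are compatible. Extend them to the larger strata one dimension at a time by Lemma \ref{lem:ext}, lowering the exponent from $a_j$ to $a_{j-1}$ each time. On a polar stratum all earlier germs vanish, and we take $0$. We end with compatible germs on the components of $Y$, and they glue to a germ $h\in\J_{a_0,\eps}$. Its residue is $h_S$ on $S$ and $0$ on the other strata in $\Sigma_\sigma$.

The sheaves $\J_{a,\eps}$ grow when $a$ decreases or $\eps$ increases. So in the stated range all of them have the graded pieces $\Gr_\sigma$. Any two of them contain a third, hence they coincide. Coherence follows from that of the graded pieces.
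\end{proof}

Under (a) and (b), inequality \eqref{eq:compare} gives $|s|^2e^{-a\vp_M}\lesssim e^{-C(a-1)\vp_F}$. Hence multiplication by $s$ maps $\G$ into $\G^M$, and it respects the filtrations. We write $W^M_\sigma$ for the filtration of $\G^M$.

The next lemma is the uniform estimate that the residue formula requires.

\begin{lemma}\label{lem:mean}
Let $h$ be a section of $\J(\vp)$ near a point of a non-polar stratum $S$. Take coordinates $(z_1,w)$ on $S$ centered at that point, with $z_S=z_1z'$ and $z'=z_2\cdots z_m$. There are $a'\in(1,2)$ and a polydisc $\Omega$ such that, for all small $\eps>0$,
\[
 \limsup_{r\to0}\frac1{r^2}\int_{\{|z_1|<r\}\times\Omega}|h|^2e^{-a'\vp}|z'|^{-2+2\eps}<\infty .
\]
\end{lemma}

\begin{proof}
Fix $1<a'<a\le a_0$, put $b=a'/a$, and take $\eps<a-1$ so small that $2\nu:=1-b-2b\eps>0$. After rescaling, we may assume that the integrals defining $\J_{a,\eps}$ on $S$ and on $\{z_1=0\}$ are finite over $\mathbb D\times\Omega$ and $\{0\}\times\Omega$. Let $d\mu$ be Lebesgue measure times $|z'|^{-2+2\eps}$.

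Put $r_k=2^{-k}$ and $h_0=h$. For $k\ge1$, apply (K2) in the variable $\zeta=z_1/r_k$. It gives an extension $h_k$ of $h|_{z_1=0}$ to $\{|z_1|<r_k\}\times\Omega$ with
\[
 \int_{\mathbb D\times\Omega}\big(|h_k|^2e^{-a\vp}\big)(r_k\zeta,w)\,|\zeta|^{-2+2\eps}\,d\mu\le C ,
\]
where $C$ is independent of $k$. The function $G_k(\zeta,w):=(h_k-h_{k-1})(r_k\zeta,w)$ satisfies the same bound with a larger $C$. It vanishes on $\zeta=0$, so its power series in $\zeta$ gives
\[
 \int|G_k|^2|\zeta|^{-3}\,d\mu\le4\int|G_k|^2\,d\mu\le C .
\]
By H\"older's inequality, $\int|G_k|^2e^{-a'\vp(r_k\zeta,w)}|\zeta|^{-2-2\nu}d\mu\le C$.

Define norms by $N_j(u)^2:=r_j^{-2}\int_{\{|z_1|<r_j\}\times\Omega}|u|^2e^{-a'\vp}d\mu$. The last estimate gives $N_j(h_k-h_{k-1})\le C\,2^{-(j-k)\nu}$ for $k\le j$. Also $N_j(h_j)\le C$. Since $h=h_j-\sum_{k=1}^j(h_k-h_{k-1})$, the numbers $N_j(h)$ are bounded.
\end{proof}

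\subsection{The residue formula}
In this subsection $\G$ stands for $K_Y(D)\otimes L\otimes\J(\vp)$, with any quasi-psh $\vp$. Put $\PP^k_\sigma:=\bigoplus_{S\in\Sigma_\sigma}\PP^k_S$, with the sum of the pairings. For $v\in\PP^k_\sigma(U)$ and a compactly supported section $\eta$ of $\A^k(\G)$ over $g^{-1}(U)$, set
\[
 \ell_v(\eta):=\sum_{S\in\Sigma_\sigma}(\Res_S\eta,v_S).
\]
The forms $\Res_S\eta$ have logarithmic poles, but the integrals converge absolutely. To see this, let $z$ be a product of distinct coordinates and $1<a<2$, and write
\begin{multline}\label{eq:CS}
 |h||v|e^{-(1+\nu)\vp}|z|^{-1-\nu}\\
 =\big(|h|^2e^{-a\vp}|z|^{-2+2\eps}\big)^{1/2}\big(|v|^2e^{-(2+2\nu-a)\vp}|z|^{-2\eps-2\nu}\big)^{1/2}.
\end{multline}
If $\nu\ge0$ and $\eps+3\nu<a-1$, H\"older's inequality bounds the integral of the second bracket in terms of $\int|v|^2e^{-\vp}$ and $\sup|v|$. Taking $\nu=0$ and $z=z_S$ proves the convergence.

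By Lemma \ref{lem:restrict}, we can define an $\OO_\Delta$-linear map
\[
 \RR\colon\PP^k_\sigma\to\PP^{k-1}_{\sigma+1},\qquad
 (\RR v)_{S'}:=c_k\sum_{S\supset S'}\sgn(S':S)\,v_S|_{S'},
\]
and it satisfies $\|\RR v\|_\chi\le C\|v\|_\chi$. The constant $c_k=\pm2\pi\sqrt{-1}$ is fixed in the proof below. This map plays the role of the harmonic residue of \cite{CCM2}.

\begin{prop}\label{prop:res}
For $v\in\PP^k_\sigma(U)$ and every compactly supported section $\eta$ of $\A^{k-1}(\G)$ over $g^{-1}(U)$, we have $\ell_v(\dbar\eta)=\ell_{\RR v}(\eta)$.
\end{prop}

\begin{proof}
By a partition of unity we may work in a small chart. Fix a non-polar $S\in\Sigma_\sigma$, with $z_S=z_1\cdots z_m$. We may assume that
\[
 \Res_S\eta=\gamma\wedge h\,\frac{dz_1\wedge\dots\wedge dz_d}{z_S},
\]
where $\gamma$ is a test form and $h$ is a section of $\J(\vp)$. Let $\vartheta$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $\vartheta_r=\prod_{i\le m}\vartheta(|z_i|/r)$. Lemma \ref{lem:current}(iii) gives
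\[
 (\vartheta_r\Res_S\dbar\eta,v_S)=-(\dbar\vartheta_r\wedge\Res_S\eta,v_S).
\]
The left-hand side tends to $(\Res_S\dbar\eta,v_S)$ as $r\to0$. The right-hand side has one term for each $i\le m$.

Consider the term $i=1$, and put $S'=\{z_1=0\}$ and $z_1=r\zeta$. The term becomes a finite sum of integrals
\[
 \int_{\{1/2<|\zeta|<1\}\times\Omega}b_r\,N_r,\qquad N_r:=\Big(\frac{h\,\bar v_J\,e^{-\vp}}{z'}\Big)(r\zeta,w).
\]
Here $v_J$ is a coefficient of $dz_1\wedge v_S$, and the functions $b_r$ are uniformly bounded and converge a.e. Apply \eqref{eq:CS} with $z=z'$, $a=a'$ and a small $\nu>0$. Lemma \ref{lem:mean} controls the first bracket and \eqref{eq:vshell} controls the second. We obtain
\begin{equation}\label{eq:UI}
 \int|N_r|\,e^{-\nu\vp(r\zeta,w)}|z'|^{-\nu}\le C\quad\text{for all small }r.
\end{equation}

If $S'$ is polar, then $\vp(r\zeta,w)\to-\infty$ locally uniformly. By \eqref{eq:UI} the term tends to $0$.

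Otherwise $N_r$ converges in measure by \eqref{eq:L1}. Since $h\bar v_J$ is bounded, \eqref{eq:UI} shows that $N_r$ is bounded in $L^{1+\nu}$. By Vitali's theorem we may pass to the limit under the integral sign. The integral in $\zeta$ is then $\int\dbar\vartheta(|\zeta|)\wedge d\zeta/\zeta=2\pi\sqrt{-1}$. So the term tends to
\[
 \pm2\pi\sqrt{-1}\,\big(\Res_{S'|S}\Res_S\eta,\ v_S|_{S'}\big),
\]
with a sign depending only on $k$. Summing over $i$ and $S$ proves the formula, for the appropriate choice of $c_k$.
\end{proof}

Let $U$ be a ball. Suppose that $u\in H^k(g^{-1}U,\Gr_\sigma)$ maps to $0$ in $H^k(g^{-1}U,\G/W_{\sigma-1})$. Then there is a \v Cech cochain $c$ of $\G$ whose coboundary lies in $W_\sigma$ and represents $u$. Since $\dbar\chi\wedge\bar v=0$, Proposition \ref{prop:res} gives
\begin{equation}\label{eq:kill}
 (u,v)_\chi=\ell_v\big(\dbar(\chi\kappa(c))\big)=\ell_{\RR v}\big(\chi\kappa(c)\big).
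\end{equation}
Let $\delta\colon R^{k-1}g_*\Gr_{\sigma+1}\to R^kg_*\Gr_\sigma$ be the connecting morphism of $W_{\sigma+1}/W_{\sigma-1}$. Taking for $c$ a lift of a cocycle that represents $w$, we get the adjoint relation
\begin{equation}\label{eq:adjoint}
 (\delta w,v)_\chi=(w,\RR v)_\chi .
\end{equation}

\subsection{Splitting over the base}
Now let $\vp$ be psh. We identify $R^kg_*\Gr_\sigma$ with $\PP^k_\sigma$ by Theorem \ref{thm:rep}, so that $(\cdot,\cdot)_\chi$ becomes $\langle\cdot,\cdot\rangle_\chi$.

\begin{lemma}\label{lem:split}
Let $A$ be an $\OO_\Delta$-linear endomorphism of $\PP:=\PP^k_\sigma$. Suppose that there is $C$ with $0\le\langle Av,v\rangle_\chi\le C\|v\|^2_\chi$ for all balls $U$, all $v\in\PP(U)$ and all $\chi$. Then $\PP=\ker A\oplus\im A$ as sheaves.
\end{lemma}

\begin{proof}
The form $\langle A\cdot,\cdot\rangle_\chi$ is Hermitian and semi-positive. So $\ker A\cap\im A=0$, and the Cauchy--Schwarz inequality gives $\|Av\|_\chi\le C\|v\|_\chi$.

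Given a germ $v$, choose a ball $U$ such that $v$ and a finite set of generators of $\PP$ are defined near $\overline U$. The sections of $\PP(U)$ of finite norm form a Hilbert space $H$, because \eqref{eq:parallel} is preserved under $L^2$ limits. Letting $\chi\nearrow1$ shows that $A$ is a bounded self-adjoint operator on $H$. Hence $v=v_0+v_1$ with $Av_0=0$ and $v_1\in\overline{AH}$.

It remains to see that $v_1$ is a section of the sheaf $\im A$. The seminorms $\|\cdot\|_\chi$ make $\PP(U)$ a Fr\'echet space. The generators give a continuous surjection $\OO(U)^r\to\PP(U)$, which is therefore open. The preimage of $\Gamma(U,\im A)$ is the space of sections of a coherent subsheaf of $\OO^r$, and it is closed by Cartan's closure theorem. So $\Gamma(U,\im A)$ is closed in $\PP(U)$, and it contains $v_1$.
\end{proof}

By \eqref{eq:adjoint}, $\langle\delta\RR v,v\rangle_\chi=\|\RR v\|^2_\chi$ and $\im\delta\cap\ker\RR=0$. The lemma with $A=\delta\RR$ therefore gives
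\begin{equation}\label{eq:hodge}
 \PP^k_\sigma=\ker\RR\oplus\im\delta,\qquad\text{and }\delta\RR\text{ is an automorphism of }\im\delta .
\end{equation}

\section{Proofs of main results}\label{sec:proofs}

From now on $\G$, $W_\sigma$ and $\PP^k_\sigma$ refer to $(F,\vp_F)$. If $v\in\PP^k_\sigma$, then by Proposition \ref{prop:mult} the formulas \eqref{eq:kill} and \eqref{eq:adjoint} for $(F\otimes M,\vp_F+\vp_M)$ apply to $sv$. Clearly $\RR(sv)=s\RR v$. By (b), if $\|sv\|_\chi=0$ for all $\chi$, then $v=0$.

\subsection{Injectivity for $(Y,D)$}

\begin{prop}\label{prop:descent}
Let $-1\le a\le\sigma$, and let $x$ be a germ of $R^kg_*(W_\sigma/W_a)$. If $sx$ maps to $0$ in $R^kg_*(\G^M/W^M_a)$, then $x$ maps to $0$ in $R^kg_*(W_{\sigma+1}/W_a)$.
\end{prop}

\begin{proof}
We use induction on $\sigma$; the case $\sigma=a$ is trivial. By \eqref{eq:hodge}, the image of $x$ in $\PP^k_\sigma$ has the form $\delta w+v$ with $\RR v=0$. Both $sx$ and $s\,\delta w$ map to $0$ in $R^kg_*(\G^M/W^M_{\sigma-1})$, so the class of $\omega^k\wedge sv$ does too. Then \eqref{eq:kill} gives
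\[
 \|sv\|^2_\chi=\ell_{s\RR v}(\chi\kappa(c))=0,
\]
and so $v=0$.

Let $x_1\in R^kg_*(W_\sigma/W_a)$ be the image of $w$ under the connecting morphism. It maps to $0$ in $R^kg_*(W_{\sigma+1}/W_a)$. The germ $x-x_1$ has zero image in $\PP^k_\sigma$, so it comes from some $x'\in R^kg_*(W_{\sigma-1}/W_a)$. This $x'$ satisfies the hypothesis of the proposition. By induction, $x-x_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:descent} with $g=\pi$, $a=-1$ and $\sigma=n$.
\end{proof}

\begin{prop}\label{prop:connecting}
Let $-1\le a\le b\le c$. The kernel and the image of the connecting morphism
\[
 \partial\colon R^{k-1}g_*(W_c/W_b)\to R^kg_*(W_b/W_a)
\]
are direct summands. The splittings depend only on the K\"ahler forms, so they exist over any base over which these forms are given.
\end{prop}

\begin{proof}
We may assume $a<b<c$. Consider the natural maps
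\[
 \iota\colon\PP^{k-1}_{b+1}\to R^{k-1}g_*(W_c/W_b),\qquad e\colon R^kg_*(W_b/W_a)\to\PP^k_b,
\]
so that $e\partial\iota=\delta$. We use Proposition \ref{prop:descent} with $M$ trivial and $s=1$. For $\sigma=b$ it shows that $\im\partial=\im\partial\iota$. For $\sigma=b-1$ it shows that $e$ is injective on $\im\partial$.

Let $\mathrm{pr}$ be the projection onto $\im\delta$ in \eqref{eq:hodge}, and put $\beta=\iota\,\RR\,(\delta\RR)^{-1}\mathrm{pr}\,e$. Then $e\partial\beta\partial=\mathrm{pr}\,e\partial=e\partial$, hence $\partial\beta\partial=\partial$. The idempotents $\beta\partial$ and $\partial\beta$ give the splittings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The $E_1$ terms are the sheaves $\PP^k_\sigma$, and $d_1=\delta$. The subsheaf of $\PP^k_\sigma$ of boundaries of all orders is the kernel of the map to $R^k\pi_*(\G/W_{\sigma-1})$. By Proposition \ref{prop:descent} with $s=1$ and $a=\sigma-1$, this kernel is $\im\delta$. Thus $d_r=0$ for $r\ge2$, and the graded piece is $\ker\delta/\im\delta$. Both $\ker\delta$ and $\im\delta$ are direct summands by Proposition \ref{prop:connecting}, which gives the last claim.
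\end{proof}

\subsection{Injectivity for iterated direct images}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $g=\pi\circ f$ and $k=p+q$, and fix $t\in\Delta$. Shrink $\Delta$ so that $X$ has a K\"ahler form $\omega_X$ and each stratum has a K\"ahler form. We omit $f^*$ when pulling back forms. We write $\HH^j(\cdot):=R^j\pi_*(\cdot)_t$ for sheaves and complexes on $X$. The sheaves $\PP^k_\sigma$ are those of $g$.

Let $\alpha\in\HH^p(R^qf_*\G)$ satisfy $s\alpha=0$. Suppose that $\alpha$ is the image of some $\alpha'\in\HH^p(R^qf_*W_\sigma)$, as it is for $\sigma=n$. We show that $\alpha$ also comes from $W_{\sigma-1}$. Since $W_{-1}=0$, this proves the theorem.

\step{1}{The Leray filtration}
Theorem \ref{thm:rep}, applied to $f$, gives $Rf_*\Gr_\sigma\cong\bigoplus_jR^jf_*\Gr_\sigma[-j]$. Hence the groups
\[
 \LL^j\PP^k_\sigma:=\HH^k(\tau_{\le k-j}Rf_*\Gr_\sigma)
\]
are subspaces of $(\PP^k_\sigma)_t$, and $\LL^p\PP^k_\sigma=\HH^p(R^qf_*\Gr_\sigma)\oplus\LL^{p+1}\PP^k_\sigma$. Let $u$ be the image of $\alpha'$ in the first summand.

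On $\PP^k_\sigma$, and likewise on $\PP^{k-1}_{\sigma+1}$, define endomorphisms $A_j$ by
\[
 A_jv:=[\omega_X^j\wedge\omega^{k-j}\wedge v]\quad\text{for }0\le j\le k,
\]
with $A_j=\mathrm{id}$ for $j<0$ and $A_j=0$ for $j>k$.

At $t$, the image of $A_j$ lies in $\LL^j$. Indeed, $\omega_X$ is $\dbar$-exact locally on $X$, so its class on $S$ comes from $H^1(X,f_*\Omega^1_S)$. Therefore the class of $\omega_X^j$ comes from $H^j(X,f_*\Omega_S^j)$. Wedging with $\omega^{k-j}\wedge v$ is a morphism of complexes which sends $f_*\Omega^j_S$ to closed forms of type $(\dim S,k-j)$, hence into $\tau_{\le k-j}$. This proves the claim.

For $0\le j\le k$, the number $\langle A_jv,v\rangle_\chi$ is a sum of integrals of $\chi\,\omega_X^j\wedge\omega^{k-j}\wedge T_{v_S}$. In the coordinates $x$ of a local embedding of $X$, the integrand is comparable to $\chi\sum_{|J|=j}|dx_J\wedge v_S|^2e^{-\vp_F}$. So $0\le\langle A_jv,v\rangle_\chi\le C\|v\|_\chi^2$. If this number vanishes for all $\chi$, then $\gamma\wedge\bar v=0$ for every $(0,j')$-form $\gamma$ on $X$ with $j'\ge j$. These conclusions are trivially true for the other values of $j$.

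\step{2}{Choice of a representative}
The operator $A:=A_{p+1}+\delta A_{p-1}\RR$ on $\PP_\sigma^k$ satisfies
\[
 \langle Av,v\rangle_\chi=\langle A_{p+1}v,v\rangle_\chi+\langle A_{p-1}\RR v,\RR v\rangle_\chi .
\]
By Lemma \ref{lem:split}, $u=Aw+v$ with $Av=0$. By Step 1, the following hold for $(0,j)$-forms $\gamma$ on $X$:
\begin{equation}\label{eq:vanish}
 \gamma\wedge\bar v=0\ \text{ if }j\ge p+1,\qquad \gamma\wedge\overline{\RR v}=0\ \text{ if }j\ge p-1 .
\end{equation}
The first identity gives $(sA_{p+1}w,sv)_\chi=0$. The second, with \eqref{eq:adjoint}, gives
\[
 (s\,\delta A_{p-1}\RR w,sv)_\chi=(sA_{p-1}\RR w,s\RR v)_\chi=0 .
\]
Therefore $(su,sv)_\chi=\|sv\|_\chi^2$.

\step{3}{Vanishing of $v$}
Work over a ball $U\ni t$ over which all the classes are defined and $s\alpha=0$. Take a finite Stein cover $\{V_i\}$ of $\pi^{-1}(U)$ and a subordinate partition of unity $\{\rho^i\}$. For $I=(i_0,\dots,i_j)$, put $\gamma^I:=\rho^{i_0}\dbar\rho^{i_1}\wedge\dots\wedge\dbar\rho^{i_j}$.

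A \v Cech $p$-cochain $\beta$ of $R^qf_*\G^M$ has components $\beta_I\in H^q(f^{-1}V_I,\G^M)$. By Section \ref{sec:cech}, each gives a closed section $\eta_I$ of $\A^q(\G^M)$, well defined up to exact ones. Set
\[
 \Lambda(\beta):=\sum_I\ell_{sv}(\chi\,\gamma^I\wedge\eta_I).
\]
This does not depend on the choice of the $\eta_I$, because Proposition \ref{prop:res} and \eqref{eq:vanish} give
\[
 \ell_{sv}(\chi\gamma^I\wedge\dbar\xi)=\pm\ell_{s\RR v}(\chi\gamma^I\wedge\xi)\pm\ell_{sv}(\chi\,\dbar\gamma^I\wedge\xi)=0 .
\]
If $\beta$ is the coboundary of a $(p-1)$-cochain with representatives $\eta'_J$, we may choose the $\eta_I$ so that $\sum_I\gamma^I\wedge\eta_I=\dbar\sum_J\gamma^J\wedge\eta'_J$. The forms $\gamma^J$ have degree $p-1$, so
\[
 \Lambda(\beta)=\sum_J\ell_{s\RR v}(\chi\gamma^J\wedge\eta_J')=0 .
\]
Thus $\Lambda$ is defined on cohomology, and $\Lambda(s\alpha)=0$.

Now represent $\alpha'$ by a cocycle, with representatives $\eta_I$ in $\A^q(W_\sigma)$. By Theorem \ref{thm:rep} for $f$, we have $\Res\eta_I=\omega^q\wedge v_I+\dbar\xi_I$. Here $(v_I)$ is a cocycle of parallel forms, and the $\xi_I$ are sections of $\mathcal L^{q-1}$. The class $u$ is represented by $\pm\sum\gamma^I\wedge\omega^q\wedge v_I$. By Lemma \ref{lem:current}(iii) and \eqref{eq:vanish},
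\[
 (\gamma^I\wedge s\,\dbar\xi_I,sv)_\chi=\pm(\dbar\gamma^I\wedge s\xi_I,sv)_\chi=0 .
\]
Hence $0=\Lambda(s\alpha)=\pm(su,sv)_\chi=\pm\|sv\|^2_\chi$, and $v=0$. We have shown that
\begin{equation}\label{eq:u}
 u=u'+\delta w'\quad\text{with }u'\in\LL^{p+1}\PP^k_\sigma\text{ and }w'\in\LL^{p-1}\PP^{k-1}_{\sigma+1}.
\end{equation}

\step{4}{Descent to $W_{\sigma-1}$}
Apply $f_*$ to the canonical flasque resolutions of
\[
 0\to\Gr_\sigma\to W_{\sigma+1}/W_{\sigma-1}\to\Gr_{\sigma+1}\to0 .
\]
We get an exact sequence of complexes $0\to K'\to K\to K''\to0$ on $X$. Let $\delta_0\colon\mathcal H^qK''\to\mathcal H^{q+1}K'$ be its connecting morphism. Put $Q:=\tau_{\le q}K/\tau_{\le q}K'$. This is a subcomplex of $\tau_{\le q}K''$, with quotient $(\im\delta_0)[-q]$.

The class $w'$ lies in $\HH^{k-1}(\tau_{\le q}K'')$. Its image in $\HH^{p-1}(\mathcal H^{q+1}K')$ under $\delta_0$ is, up to sign, the component of $\delta w'$ in $\LL^{p-1}\PP^k_\sigma/\LL^p\PP^k_\sigma$. This component is zero by \eqref{eq:u}. By Proposition \ref{prop:connecting} for $f$, the sheaf $\im\delta_0$ is a direct summand of $\mathcal H^{q+1}K'$. So $w'$ has zero image already in $\HH^{p-1}(\im\delta_0)$, and it lifts to $\HH^{k-1}(Q)$.

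The connecting morphism of $0\to\tau_{\le q}K'\to\tau_{\le q}K\to Q\to0$ sends this lift to $\pm(u-u')$, because $\HH^k(\tau_{\le q}K')\to\HH^k(K')$ is injective. Hence $u-u'$ maps to $0$ in $\HH^k(\tau_{\le q}K)$, and therefore in $\HH^p(\mathcal H^qK)$. The class $u'$ comes from $\tau_{\le q-1}K'$, so it also maps to $0$ in $\HH^p(\mathcal H^qK)$. Thus $u$ maps to $0$ in $\HH^p(R^qf_*(W_{\sigma+1}/W_{\sigma-1}))$.

Finally, consider the exact sequence
\[
 R^qf_*W_{\sigma-1}\to R^qf_*W_{\sigma+1}\to R^qf_*(W_{\sigma+1}/W_{\sigma-1}).
\]
By Proposition \ref{prop:connecting}, the kernel of the first map and the image of the second are direct summands. So the sequence stays exact after applying $\HH^p$. The image of $\alpha'$ in $\HH^p(R^qf_*W_{\sigma+1})$ therefore comes from $\HH^p(R^qf_*W_{\sigma-1})$, and so does $\alpha$.
\end{proof}

\subsection{Injectivity for lc pairs}

\begin{proof}[Proof of Corollary \ref{cor:lc}]
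After shrinking $\Delta$, take a projective log resolution $f\colon Y\to X$. Then $\pi\circ f$ is locally K\"ahler. Write $K_Y+B_Y=f^*(K_X+B)$ and $B_Y=D+B'-E$. Here $D$ is the part with coefficient one, $B'$ is the fractional part, and $E$ is effective, integral and exceptional.

The line bundle $F:=f^*L+E-K_Y-D$ equals $f^*(L-K_X-B)+B'$ as a $\mathbb Q$-line bundle. Give it the psh potential $\vp_F:=f^*\vp+\phi_{B'}$, where $\phi_{B'}$ is the canonical potential of $B'$. The divisor $D+B'$ has snc support, $B'$ has no component in common with $D$, and its coefficients are less than $1$. Hence $\J(\vp_F)=\J(\vp_F+f^*\vp_M)=\OO_Y$. Since $f_*\OO_Y(E)=\OO_X$, we get $f_*\G=L$ and $f_*\G^M=L\otimes M$.

The strata of $(Y,D)$ map onto lc centers, so (a) and (b) hold for $f^*M$ and $f^*s$. Apply Theorem \ref{thm:B} with $q=0$.
\end{proof}

\subsection{Two examples}

\begin{example}[The multiplier ideal cannot be used]\label{ex:ideal}
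Let $Y$ be the total space of $\OO_{\mathbb P^1}(-1)^{\oplus2}$, and let $\pi$ contract the zero section to a point $o$. The fiber coordinates $x_1,x_2$ are sections of the pull-back $\OO_Y(-1)$. Take
\[
 D=\{x_1=0\},\qquad F=\OO_Y(-1),\qquad \vp_F=\log(|x_1|^2+|x_2|^2).
\]
No stratum is polar, and $\I(\vp_F)=\OO_Y$. As $K_Y$ is trivial, $K_Y(D)\otimes F\otimes\I(\vp_F)=\OO_Y(-2)$.

The sheaf $R^1\pi_*\OO_Y(-2)$ is supported at $o$. It is non-zero, since it surjects onto $H^1(\mathbb P^1,\OO(-2))$. Let $M$ be trivial, and let $s$ be the pull-back of a function which vanishes at $o$ but not on $\pi(D)$. Then $s$ acts nilpotently on this sheaf, so it does not act injectively. In this example $\J(\vp_F)$ is the ideal of the zero section.
\end{example}

\begin{example}[Higher poles along $D$ cannot be added]\label{ex:ambro}
Let $D$ be a compact curve of genus at least $2$, and $N$ a line bundle on it with $N^{-2}=K_D$. Let $Y$ be the total space of $N$, with $D$ as the zero section, and let $\pi$ contract $D$.

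Choose an $N^{-2}$-valued $(0,1)$-form $\xi$ on $D$ which is not $\dbar$-exact. View it as a $\dbar$-closed form on $Y$, homogeneous of degree $2$ along the fibers. Let $F$ be the trivial smooth line bundle with the holomorphic structure $\dbar+\xi$. (See \cite{Koi} for a study of semi-positive line bundles near submanifolds on which they are flat.)

Let $r$ be the squared norm on $N$ for a metric of negative curvature, so that $\ddc r>0$ off $D$. The norm of $\partial\xi$ with respect to $\ddc r$ is invariant under scaling of the fibers, hence bounded. The smooth metric $e^{-Cr}$ on $F$ has curvature $\sqrt{-1}(\partial\xi-\dbar\bar\xi)+C\,\ddc r$, which is therefore semi-positive for large $C$.

Theorem \ref{thm:A} with zero boundary shows that $R^1\pi_*(K_Y\otimes F)=0$, since this sheaf is supported at a point. Also $R^2\pi_*(K_Y\otimes F)=0$. By adjunction and Serre duality, $R^1\pi_*(K_Y(jD)\otimes F)$ is thus dual to $H^0(jD,F^{-1})$ for $j\ge1$. For $j=1$ this space is $\C$.

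A section of $F^{-1}$ on $3D$ has the form $u_0+u_1+u_2$, where $u_j$ is a smooth section of $N^{-j}$, $u_0$ is constant, and $\dbar u_2=u_0\xi$. This forces $u_0=0$. So the restriction from $3D$ to $D$ is zero. Dually, the natural map
\[
 \C\cong R^1\pi_*(K_Y(D)\otimes F)\longrightarrow R^1\pi_*(K_Y(3D)\otimes F)
\]
is zero, although $F$ is semi-positive.
\end{example}

\end{document}
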